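\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathcal E}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\Proof}{\medskip\noindent Proof: }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\large\bf Quantum Coherence, Survival, and Classical Description}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Stapp argued in 1995, from two simple examples, that the pressure for survival
explains the classical character of perception. A general quantitative form of
this claim is proved here. Let a system with $d$ states drive $n$ effectors, of
any dimensions, by any quantum dynamics. Then one measurement on the system,
followed by classical signalling, reproduces the mean payoff of the effectors
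to within $(d+1)^2/n$, and the same measurement serves in every environment.
The order $1/n$ is optimal. The result also determines the rate at which
objectivity emerges in quantum Darwinism. At fixed $d$ the bound on the mean
error falls from order $n^{-1/3}$ to $n^{-1}$, and the bound on the number of
exceptional observers at tolerance $\delta$ falls from order $\delta^{-2}$ to
$\delta^{-1}$. Neither exponent can be improved.
\end{abstract}

\section{Introduction}

Why should an organism in a quantum world act on the definite outcome of a
measurement? I begin by paraphrasing three earlier contributions to this
question.

\medskip\noindent{\bf Stapp:}$^{1}$
\begin{enumerate}
\item Quantum events at low levels of the brain act as noise. Selection should
therefore move them to the top level, where plans of action are formed.
\item Suppose two top-level states have left exactly orthogonal microscopic
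records. An event that projects onto a superposition of them then wastes
information. Selection should therefore favor events that project onto the two
states themselves.
\end{enumerate}

\noindent{\bf Brand\~ao, Piani, and Horodecki:}$^{2}$
\begin{enumerate}
\item If any dynamics distributes a $d$-dimensional system among $n$
recipients, then most of them receive little more than the outcome of one
common measurement.
\item The mean error of this description, in the diamond norm, is
$O\big((d^6\ln d/n)^{1/3}\big)$, whatever the dimensions of the recipients.
\end{enumerate}

\noindent{\bf Qi and Ranard:}$^{3}$
\begin{enumerate}
\item The number of recipients whose error exceeds $\delta$ can be bounded
independently of $n$.
\item It is at most $2d^6\ln d/\delta^2$. Corr\^ea, Lami, and
Palazuelos$^{4}$ lowered this, for $d\ge3$, to $16d^4\ln d/\delta^2$.
\end{enumerate}

Stapp's second argument assumes that decoherence has already supplied a
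classical basis. It compares one event with another, and does not ask how much
an organism might gain by keeping its coherence and having no event at all.
Later evolutionary arguments, such as Durt's,$^{5}$ also start from
decoherence. The other two contributions belong to Zurek's program of quantum
Darwinism.$^{6}$ They assume nothing about decoherence, but they leave the true
rate open. Colafranceschi et al.,$^{7}$ who tested the optimality of such bounds
for an oscillator, found a lower bound only of order $1/n$.

I shall show that for every finite $d$ the true order is $1/n$. Section 2
states the result in terms of survival, and sections 3 and 4 prove it. Section
5 applies it to Stapp's two claims. Section 6 shows how far it is sharp.

\section{Events and Survival}

All Hilbert spaces are finite dimensional. A {\it channel} is a completely
positive trace-preserving map.

Let $A$, of dimension $d\ge2$, be the top-level system of an organism.

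Let $B_1,\dots,B_n$ be its {\it effectors}: muscles, memories, or any other
parts that $A$ controls. Their dimensions are arbitrary. Write
$B=B_1\otimes\dots\otimes B_n$.

An {\it organism} is a channel $\Lambda$ from $A$ to $B$. Its marginal on $B_j$
is denoted by $\Lambda_j$.

A {\it world} $w$ consists of an external system $E$, a joint state $\omega$ of
$E$ and $A$, and payoff operators $0\le H_j\le I$ on $E\otimes B_j$. The state
$\omega$ describes what the senses have delivered to $A$. The operator $H_j$
scores how well effector $j$ suits the external situation. The {\it fitness} is
the mean payoff,
\begin{equation}
F_w(\Lambda)=\frac1n\sum_{j=1}^n\Tr\big[H_j\,(\id\otimes\Lambda_j)(\omega)\big].
\label{fit}
\end{equation}

An {\it event organism} is one of the form
\begin{equation}
\E(\rho)=\sum_k\Tr(M_k\rho)\;\sigma_1^k\otimes\dots\otimes\sigma_n^k,
\qquad M_k\ge0,\quad \sum_kM_k=I,
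\label{event}
\end{equation}
where the $\sigma_j^k$ are states. In such an organism a single event occurs at
the top level, and each effector is told only its outcome $k$. By splitting the
$M_k$ one may always take them to have rank one.

Define
\begin{equation}
c(d,n)=\min\Big\{(d+1)^2,\ \tfrac12\sqrt{(d-1)n}\Big\}.
\label{c}
\end{equation}
The main result is this. {\it For every organism $\Lambda$ there is an event
organism $\E$ such that, in every world $w$,}
\begin{equation}
|F_w(\Lambda)-F_w(\E)|\le\frac{c(d,n)}n\le\frac{(d+1)^2}n .
\label{main}
\end{equation}
Thus the total payoff that coherence can add, summed over all the effectors, is
bounded by a number that depends only on $d$.

The proof must answer two questions. Why is the gain bounded for one given set
of payoffs? And why can one event serve for all worlds at once? The next two
sections take these in turn.

\section{Limited Advantage of Coherence}

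Let $R$ be a system of dimension $d$, and consider on $R\otimes B$ the operator
\begin{equation}
H=H_0+\sum_{j=1}^nH_j .
\end{equation}
Here $H_0$ is any Hermitian operator on $R$, and $0\le H_j\le I$ acts on
$R\otimes B_j$. For a product $\phi=\phi_1\otimes\dots\otimes\phi_n$ of unit
vectors, the partial expectation $H(\phi)=\bra\phi H\ket\phi$ is an operator on
$R$. Let $\lambda$ be the largest eigenvalue of $H$. Let $h$ be the maximum over
$\phi$ of the largest eigenvalue of $H(\phi)$, that is, the best value of $H$
on product states. Then
\begin{equation}
\lambda-h\le c(d,n).
\label{key}
\end{equation}

The starting point of the proof is the ``argmax rounding'' of Jeronimo, Wu, and
Xu,$^{8}$ in which one takes a product vector of greatest overlap with a top
eigenvector and uses the conditions for a local maximum. The square-root term
in (\ref{c}) is an adaptation of their argument. The bound that is independent
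of $n$ needs a new step, which is to measure the overlap in the variable metric
$\lambda I-H(\phi)$. Step (c) below is a matrix form of the familiar fact that
a nonnegative function with bounded second derivative has a small gradient
wherever it is small. The inequality (\ref{key}) itself is analogous to the
sharp G{\aa}rding inequality for systems.$^{9}$

\Proof
Put $\epsilon=\lambda-h$, and assume $\epsilon>0$. Let $H\psi=\lambda\psi$ with
$\psi\ne0$, and define
\begin{equation}
f(\phi)=\langle\phi|\psi\rangle\in R,\qquad
G(\phi)=\lambda I-H(\phi)\ge\epsilon I .
\end{equation}

\noindent{\it (a) Expansion about a product vector.}
Fix $\phi$, and write $f=f(\phi)$ and $G=G(\phi)$. Let $\mathcal T$ be the
subspace of $B$ formed by the vectors
\[
\eta=\sum_j\phi_1\otimes\dots\otimes\eta_j\otimes\dots\otimes\phi_n,
\qquad \eta_j\perp\phi_j .
\]
The summands are orthogonal, so $\|\eta\|^2=\sum_j\|\eta_j\|^2$. Define a vector
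and an operator in $R$ by
\begin{equation}
m_\eta=\langle\eta|\psi\rangle,\qquad
L_\eta=\bra\phi H\ket\eta=\sum_j\bra{\phi_j}H_j\ket{\eta_j}.
\end{equation}
Each term of $H$ changes at most one factor of $\phi$. Hence $H$ maps
$R\otimes\phi$ into $R\otimes(\mathbb C\phi\oplus\mathcal T)$. Applying
$\bra\phi$ to $H\psi=\lambda\psi$ therefore gives
\begin{equation}
Gf=\sum_\eta L_\eta m_\eta ,
\label{eig}
\end{equation}
where $\eta$ runs over any orthonormal basis of $\mathcal T$.

For a unit vector $\eta\in\mathcal T$ and a complex number $z$, let $\phi(z)$ be
the product of the unit vectors
$(\phi_j+z\eta_j)/(1+|z|^2\|\eta_j\|^2)^{1/2}$. Then, for some vector $m'$,
\begin{align}
f(\phi(z))&=f+\bar z\,m_\eta+\bar z^2m'-\tfrac12|z|^2f+O(|z|^3),
\label{fexp}\\
G(\phi(z))&=G-zL_\eta-\bar zL_\eta^\dagger-|z|^2D_\eta+O(|z|^3),
\label{Gexp}
\end{align}
where
\[
D_\eta=\sum_j\Big(\bra{\eta_j}H_j\ket{\eta_j}
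-\|\eta_j\|^2\bra{\phi_j}H_j\ket{\phi_j}\Big)\le I .
\]

\noindent{\it (b) The weighted maximum.}
Now choose $\phi$ to maximize
\begin{equation}
N(\phi)=\langle f(\phi),\,G(\phi)f(\phi)\rangle .
\end{equation}
The maximum exists by compactness. It is positive because product vectors span
$B$. Rescale $\psi$ so that the maximum is $1$; then $\|f\|^2\le1/\epsilon$. Put
\[
s_\eta=\operatorname{Re}\langle f,L_\eta m_\eta\rangle .
\]
Insert (\ref{fexp}) and (\ref{Gexp}) into $N$, and average over the phase of
$z$. The terms in $z$, $\bar z$, $z^2$, and $\bar z^2$ drop out, leaving
\[
1+|z|^2\Big(\langle m_\eta,Gm_\eta\rangle-2s_\eta
-\langle f,D_\eta f\rangle-1\Big)+O(|z|^3).
\]
This cannot exceed $1$. So for every unit vector $\eta\in\mathcal T$,
\begin{equation}
\langle m_\eta,Gm_\eta\rangle\le1+\frac1\epsilon+2s_\eta .
\label{second}
\end{equation}

\noindent{\it (c) The size of $L_\eta$.}
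Let $\eta$ again be a unit vector. For any complex $z$, not necessarily small,
define
\[
X_j=\proj{\phi_j}+z\ket{\eta_j}\bra{\phi_j}+\bar z\ket{\phi_j}\bra{\eta_j}.
\]
If $\eta_j\neq0$, this is a $2\times2$ Hermitian matrix with trace $1$ and
determinant $-|z|^2\|\eta_j\|^2$. Hence in all cases there are unit vectors
$\alpha_j,\beta_j$ and a number $\nu_j\ge0$ such that
\[
X_j=(1+\nu_j)\proj{\alpha_j}-\nu_j\proj{\beta_j},\qquad
\nu_j(1+\nu_j)=|z|^2\|\eta_j\|^2 .
\]
In particular $\sum_j\nu_j\le|z|^2$. Since $0\le H_j\le I$,
\[
\Tr_{B_j}(H_jX_j)\le\bra{\alpha_j}H_j\ket{\alpha_j}+\nu_jI .
\]
Sum over $j$ and add $H_0$. With $\alpha=\alpha_1\otimes\dots\otimes\alpha_n$,
the result is
\begin{equation}
H(\phi)+zL_\eta+\bar zL_\eta^\dagger\le H(\alpha)+|z|^2I\le(h+|z|^2)I .
\end{equation}
For $z=\sqrt\epsilon\,e^{i\theta}$ the right side is $\lambda I$. Thus the
operator $K=\sqrt\epsilon\,G^{-1/2}L_\eta G^{-1/2}$ satisfies
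$e^{i\theta}K+e^{-i\theta}K^\dagger\le I$ for all $\theta$. Its Hermitian and
anti-Hermitian parts then have norms at most $1/2$, so $\|K\|\le1$. Because
$\|G^{1/2}f\|=1$, it follows that
\begin{equation}
\epsilon\,s_\eta^2\le|\langle G^{1/2}f,KG^{1/2}m_\eta\rangle|^2
\le\langle m_\eta,Gm_\eta\rangle .
\label{grad}
\end{equation}

\noindent{\it (d) Only $d$ directions matter.}
The inner product of (\ref{eig}) with $f$ gives $\sum_\eta s_\eta=1$. The map
$\eta\mapsto m_\eta$ is antilinear with values in $R$, so its kernel has
codimension at most $d$. Choose the basis of $\mathcal T$ to contain a basis of
this kernel. At most $d$ of the $s_\eta$ are then nonzero, and so one of them is
at least $1/d$. For that $\eta$, (\ref{second}) and (\ref{grad}) give
\begin{equation}
\epsilon\le\frac{1+1/\epsilon}{s_\eta^2}+\frac2{s_\eta}
\le d^2+2d+\frac{d^2}\epsilon .
\end{equation}
If $\epsilon\ge(d+1)^2$, the right side is less than $(d+1)^2$, which is a
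contradiction. Hence $\epsilon<(d+1)^2$.

\medskip\noindent{\it (e) The square-root bound.}
Choose $\phi$ instead to maximize $\|f(\phi)\|$, and rescale so that $\|f\|=1$.
By (\ref{fexp}), the first-order and second-order conditions give
$m_\eta\perp f$ and $\|m_\eta\|\le1$ for every unit $\eta$. The projection
$\chi$ of $\psi$ onto $R\otimes\mathcal T$ therefore satisfies
$\|\chi\|^2=\sum_\eta\|m_\eta\|^2\le d-1$. Split it into orthogonal parts,
$\chi=\sum_j\chi_j$, where in $\chi_j$ the $j$th factor is orthogonal to
$\phi_j$. Then (\ref{eig}) gives
\[
\epsilon\le\langle f,Gf\rangle
=\sum_j\langle f\otimes\phi,(H_j-\tfrac12I)\chi_j\rangle
\le\tfrac12\sum_j\|\chi_j\|\le\tfrac12\sqrt{(d-1)n}.
\]
This completes the proof of (\ref{key}). \done

No bound on $H_0$ was used. This freedom is needed in the next section, where
$H_0$ enforces the condition $\sum_kM_k=I$.

\section{Sufficiency of a Single Top-Level Event}

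Two standard facts will be used. The first is Choi's theorem.$^{10}$ Let $R$ be
a copy of $A$. A map $\Phi$ is completely positive exactly when the operator
\[
J(\Phi)=\sum_{a,b}\ket a\bra b\otimes\Phi(\ket a\bra b)
\]
is positive. It preserves the trace exactly when the marginal of $J(\Phi)$ on
$R$ is $I$. The second fact is the minimax theorem.$^{11}$ If a function on the
product of two finite-dimensional convex sets is affine in each argument, and
one of the sets is compact, then supremum and infimum may be exchanged.

\medskip\noindent Proof of (\ref{main}):
Write $c=c(d,n)$. Given a world, define a map $\Gamma$ from $R$ to $E$ by the
partial matrix elements $\Gamma(\ket a\bra b)=\bra a\omega\ket b$. It is
completely positive, and
$(\id\otimes\Lambda)(\omega)=(\Gamma\otimes\id)(J(\Lambda))$. Let $\Gamma^*$ be
its adjoint, and put $T_j=(\Gamma^*\otimes\id)(H_j)$, $T=\sum_jT_j$, and
$\tau=\Gamma^*(I)$. Then $nF_w(\Lambda)=\Tr[TJ(\Lambda)]$ for every organism,
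and
\begin{equation}
0\le T_j\le\tau\otimes I,\qquad \Tr\tau=1 .
\label{test}
\end{equation}
The tuples $(\tau,T_1,\dots,T_n)$ that obey (\ref{test}) form a compact convex
set.

Let $\mathcal S$ be the convex hull of the operators
$d\,\proj u\otimes\proj\phi$, where $u$ is a unit vector in $R$ and $\phi$ is a
product of unit vectors. Let $\mathcal S_0$ be the part of $\mathcal S$ on which
$\Tr_BJ=I$. Both sets are nonempty, compact, and convex. An element
$\sum_kw_k\proj{u_k}\otimes\proj{\phi^k}$ of $\mathcal S_0$ equals $J(\E)$ for
an event organism whose $M_k$ is the transpose of $w_k\proj{u_k}$. Define
\[
v(T)=\max_{J\in\mathcal S_0}\Tr(TJ).
\]
I claim that every tuple obeying (\ref{test}) satisfies
\begin{equation}
\Tr[TJ(\Lambda)]\le v(T)+c .
\label{claim}
\end{equation}
By continuity one may assume that $\tau$ is invertible. Let $Y$ run over the
Hermitian operators on $R$. The minimax theorem gives
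\begin{align}
v(T)&=\max_{J\in\mathcal S}\ \inf_Y\
\big[\Tr(TJ)+\Tr Y(I-\Tr_BJ)\big]\nonumber\\
&=\inf_Y\Big[\Tr Y+d\,\max_{u,\phi}\,
\bra{u\otimes\phi}\,T-Y\otimes I\,\ket{u\otimes\phi}\Big].
\end{align}
The last bracket is unchanged when a multiple of $I$ is added to $Y$. So $v(T)$
is the infimum of $\Tr Y$ over those $Y$ for which the inner maximum is zero.
For such a $Y$, apply (\ref{key}) to the operators
\[
H_0'=-\tau^{-1/2}Y\tau^{-1/2},\qquad H_j'=\tau^{-1/2}T_j\tau^{-1/2}.
\]
They satisfy $0\le H_j'\le I$, and their sum has $h\le0$. Hence their sum is at
most $cI$, which means that
\begin{equation}
T\le(Y+c\tau)\otimes I .
\end{equation}
Taking the trace against $J(\Lambda)$ gives $\Tr[TJ(\Lambda)]\le\Tr Y+c$. The
infimum over $Y$ gives (\ref{claim}).

By (\ref{claim}) and a second use of the minimax theorem, there is a single
$J(\E)\in\mathcal S_0$ such that $\Tr[T(J(\Lambda)-J(\E))]\le c$ for all tuples
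obeying (\ref{test}). Thus $F_w(\Lambda)-F_w(\E)\le c/n$ in every world.
Replacing each $H_j$ by $I-H_j$ gives the opposite inequality. \done

Maximizing over the payoffs turns (\ref{main}) into a statement that does not
mention fitness. For every state $\omega$,
\begin{equation}
\sum_{j=1}^n\tfrac12\big\|(\id\otimes\Lambda_j)(\omega)
-(\id\otimes\E_j)(\omega)\big\|_1\le c(d,n).
\label{trace}
\end{equation}

This has a consequence for agreement among observers. Read the $B_j$ as
observers of $A$. The diamond distance $\|\Lambda_j-\E_j\|_\diamond$ is the
maximum over $\omega$ of the $j$th trace norm in (\ref{trace}), so it allows
each observer a different worst input. {\it The channels $\E_j$, which all use
the same measurement, satisfy}
\begin{equation}
\sum_{j=1}^n\|\Lambda_j-\E_j\|_\diamond\le2d\,c(d,n)\le2d(d+1)^2 .
\label{diamond}
\end{equation}
{\it Hence, for all $\delta>0$ at once,}
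\begin{equation}
\#\{j:\|\Lambda_j-\E_j\|_\diamond>\delta\}\le\frac{2d(d+1)^2}\delta .
\label{blanket}
\end{equation}

\Proof
The diamond distance is attained at a pure state of $R\otimes A$. Such a state
has the form $(C\otimes I)\sum_a\ket{aa}$ with $\|C\|\le1$. Therefore
$\|\Lambda_j-\E_j\|_\diamond\le\|J(\Lambda_j)-J(\E_j)\|_1$. Now apply
(\ref{trace}) to the maximally entangled $\omega$, whose images are
$J(\Lambda_j)/d$ and $J(\E_j)/d$. \done

There is also a consequence for the sharing of entanglement. {\it For every
state $\rho$ of $R\otimes B$ there is a fully separable state $\sigma$ with}
\begin{equation}
\sum_{j=1}^n\tfrac12\|\rho_{RB_j}-\sigma_{RB_j}\|_1\le(d+1)^2 .
\label{mono}
\end{equation}

\Proof
Let $\omega$ be a purification of $\rho_R$ on $R\otimes A$. Every extension of
$\rho_R$ has the form $(\id\otimes\Lambda)(\omega)$ for some channel $\Lambda$.
Take $\sigma=(\id\otimes\E)(\omega)$ and use (\ref{trace}). \done

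\section{Classical Description}

Event organisms are a special kind of organism, so they cannot do better than
the best organism if coherence is free. A strict selective advantage requires
some cost. The main result shows that any positive cost is enough, once the
coherent connections are numerous.

Say that an organism uses $q$ {\it quantum links} if, after the effectors are
relabelled, it is realized as
\begin{equation}
\Lambda(\rho)=\sum_y\Lambda^y(\rho)\otimes\sigma^y_{q+1}\otimes\dots\otimes\sigma^y_n .
\end{equation}
Here the $\Lambda^y$ are completely positive maps from $A$ to
$B_1\otimes\dots\otimes B_q$ whose sum preserves the trace. The other effectors
receive only the classical signal $y$. The case $q=n$ covers all organisms, and
$q=0$ gives the event organisms. Suppose each quantum link costs $\kappa>0$
units of payoff, so that the net fitness is $F_w-\kappa q/n$. {\it If}
\begin{equation}
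q>\min\Big\{\frac{(d+1)^2}\kappa,\ \frac{d-1}{4\kappa^2}\Big\},
\label{links}
\end{equation}
{\it then one event organism has strictly greater net fitness than $\Lambda$ in
every world.}

\Proof
Put $N_y=(\Lambda^y)^*(I)$. One can write
$\Lambda^y(\rho)=\Phi^y(N_y^{1/2}\rho N_y^{1/2})$ with $\Phi^y$ a channel, by
inverting $N_y$ on its support and sending its kernel to a fixed state. Replace
each $\Phi^y$ by the event organism with $q$ effectors that (\ref{main})
supplies, and call its measurement $\{M^y_k\}$. The result is an event organism
with measurement $\{N_y^{1/2}M_k^yN_y^{1/2}\}$. The last $n-q$ payoffs are
unchanged. Conditionally on each $y$, the sum of the first $q$ payoffs falls by
at most $c(d,q)$. The saving is $\kappa q$, and (\ref{links}) says that
$\kappa q>c(d,q)$. \done

So the number of quantum links in a fittest organism is bounded, however many
effectors it has.

Which states does the event select? Suppose that one of the worlds the organism
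faces has $d$ equally likely situations $x$, which put $A$ into orthonormal
states $\ket{a_x}$. Suppose each effector is paid for responding correctly:
$H_j=\sum_x\proj x\otimes P_{jx}$, with $P_{jx}\ge0$ and $\sum_xP_{jx}=I$. Write
the measurement supplied by (\ref{main}) as $M_k=d\,p_k\proj{u_k}$, with $u_k$ a
unit vector, so that $p_k$ is the probability of outcome $k$ in this world.
{\it If $F_w(\Lambda)\ge1-\gamma$, then}
\begin{equation}
\sum_kp_k\Big(1-\max_x|\langle a_x|u_k\rangle|^2\Big)\le\gamma+\frac{(d+1)^2}n .
\label{pointer}
\end{equation}

\Proof
Since $\sum_x\Tr(P_{jx}\sigma_j^k)=1$,
\[
F_w(\E)=\frac1n\sum_{j,k,x}p_k|\langle a_x|u_k\rangle|^2\Tr(P_{jx}\sigma_j^k)
\le\sum_kp_k\max_x|\langle a_x|u_k\rangle|^2 .
\]
By (\ref{main}) the left side is at least $1-\gamma-(d+1)^2/n$. \done

The left side of (\ref{pointer}) vanishes only if no selected state is a proper
superposition of the $\ket{a_x}$. This is Stapp's second conclusion, now for
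any $d$ and any dynamics, and with an error bound. His assumption of exactly
orthogonal records has been replaced by the assumption that the organism is
fit. Moreover the same event serves in every other world, including worlds that
prepare superpositions of the $\ket{a_x}$.

His first conclusion also has a counterpart: (\ref{main}) fails if the event is
pushed below the top level. The known data-hiding states$^{12}$ show this. Let
$A$ consist of two parts of dimension $\ell$, and let $S$ exchange them. Let two
equally likely situations produce the states
$\rho_\pm=(I\pm S)/(\ell^2\pm\ell)$, and pay each effector for naming the
situation. The top-level event $\{(I\pm S)/2\}$ gives fitness $1$. If complete
measurements occur separately in the two parts, then each $M_k$ is a product of
positive operators, so $0\le\Tr(SM_k)\le\Tr M_k$. Hence
\[
\Tr M_k(\rho_+-\rho_-)=\frac{2\ell\Tr(SM_k)-2\Tr M_k}{\ell(\ell^2-1)}
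\le\frac{2\Tr(SM_k)}{\ell(\ell+1)} .
\]
The right sides are nonnegative and sum to $2/(\ell+1)$. The fitness is
therefore at most $1/2+1/(\ell+1)$, for every $n$. Low-level events can thus
cost nearly half of the fitness, whereas a suitable top-level event costs at
most $(d+1)^2/n$.

\section{Sharpness, and Comparison with Other Bounds}

Let $\Delta(d,n)$ be the least number that can replace $c(d,n)/n$ in
(\ref{main}) for all organisms. Then
\begin{equation}
\frac12\min\Big\{1,\frac{d-1}n\Big\}\le\Delta(d,n)
\le\min\Big\{\frac{(d+1)^2}n,\ \frac12\sqrt{\frac{d-1}n}\Big\}.
\label{both}
\end{equation}
The lower bound comes from the extendible Werner states of Johnson and
Viola.$^{13}$

\Proof
The upper bound is (\ref{main}). For the lower bound let every $B_j$ have
dimension $d$, let $S_j$ exchange $R$ and $B_j$, and put $r=\min\{n,d-1\}$. The
sum $\sum_jS_j$ is a Jucys--Murphy element of the permutation group on $n+1$
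objects. In the irreducible representation with a given Young diagram, its
eigenvalues are the numbers (column minus row) of the removable boxes.$^{14}$ By
Schur--Weyl duality, every diagram with $n+1$ boxes and at most $d$ rows occurs
in $R\otimes B$. The hook with $r+1$ rows supplies the eigenvalue $-r$.

The projector $\Pi$ onto this eigenspace commutes with every
$U^{\otimes(n+1)}$, and with the permutations of the $B_j$. Hence
$d\,\Pi/\Tr\Pi=J(\Lambda)$ for a channel $\Lambda$, and each $S_j$ has
expectation $-r/n$ in the state $\Pi/\Tr\Pi$. Take $E=R$, take $\omega$
maximally entangled, and put $H_j=(I-S_j)/2$. Each effector of $\Lambda$ earns
$1/2+r/(2n)$. Each effector of an event organism earns at most $1/2$, because
$S_j$ has nonnegative expectation in separable states. \done

So $\Delta(d,n)$ has exact order $1/n$ at each fixed $d$. If $d$ is allowed to
grow, $\Delta(d,n)$ tends to zero precisely when $n/d$ tends to infinity.

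In this example every $\Lambda_j$ is at diamond distance at least $r/n$ from
every measure-and-prepare channel. Hence the mean error of order $1/n$ given by
(\ref{diamond}) is optimal in $n$. For $0<\delta<1$, the choice
$n=\lceil(d-1)/\delta\rceil-1$ makes all $n$ observers exceptional. Hence the
order $1/\delta$ in (\ref{blanket}) is optimal too.

The table compares these results with the best earlier bounds known to me that
do not depend on the dimensions of the $B_j$. Its last row is (\ref{mono}) for
an $n$-extendible state, meaning a state that is the common marginal on all the
pairs $RB_j$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\hline
Quantity & Earlier bound & Present bound\\
\hline
Mean diamond error & $O\big((d^4\ln d/n)^{1/3}\big)$, refs.\ 2--4 & $2d(d+1)^2/n$\\
Exceptional observers & $O(d^4\ln d/\delta^2)$, refs.\ 3, 4 & $2d(d+1)^2/\delta$\\
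Trace distance to separability & $\frac12\sqrt{(d-1)/n}$, ref.\ 8 & $(d+1)^2/n$\\
\hline
\end{tabular}
\end{center}

\noindent
In the last row the bound of ref.\ 8 remains the smaller one until $n$ is of
order $d^3$, which is why both appear in (\ref{c}). Bounds of order $1/n$ for
extendible states have long been known,$^{15,16}$ and ref.\ 17 gives a recent
account of them. But their constants grow with the dimension of the $B_j$, so
they say nothing about macroscopic effectors or observers.

Two questions remain open. First, the best $n$-independent constant in
(\ref{main}) lies between $(d-1)/2$ and $(d+1)^2$, and I have not determined it.
Second, the present results apply to any fixed division of the effectors into
disjoint groups, each group counting as one effector. The theorem of Qi and
Ranard treats all groups of a given size outside the exceptional set at once,
including overlapping ones. I have not improved that form of their result.

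\section{Conclusions}

Stapp proposed that survival favors top-level events of a classical kind. For
organisms whose fitness has the form (\ref{fit}), this proposal can be proved
without assuming decoherence. Every organism can be replaced by one that acts
on a single top-level event, at a cost of at most $(d+1)^2/n$ in every world,
and the order $1/n$ is exact. If quantum links have any cost, a fittest
organism has only a bounded number of them. If an organism with many effectors
reliably tells apart the states of a basis, its event nearly selects those
states.

The assumptions are that control passes through a system whose dimension is
small compared with the number of effectors, and that the payoffs of the
effectors add. Whether brains meet these conditions is an empirical question.
The proofs use only the statistical rules of quantum theory. They therefore do
not depend on, or lend support to, the further thesis that the events are
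conscious acts.

\section*{References}
\begin{enumerate}
\item H.P. Stapp (1995); {\it Quantum Mechanical Coherence, Resonance, and
Mind}, report LBL-36915.
\item F.G.S.L. Brand\~ao, M. Piani, and P. Horodecki (2015); Nature Commun.
{\bf 6}, 7908.
\item X.-L. Qi and D. Ranard (2021); {\it Emergent classicality in general
multipartite states and channels}, arXiv:2001.01507, Theorem 1.
\item W.H.G. Corr\^ea, L. Lami, and C. Palazuelos (2021); {\it Maximal gap
between local and global distinguishability of bipartite quantum states},
arXiv:2110.04387, Sec.\ 3.
\item T. Durt (2009); {\it Anthropomorphic Quantum Darwinism as an explanation
for Classicality}, arXiv:0906.2700.
\item W.H. Zurek (2009); Nature Phys. {\bf 5}, 181.
\item E. Colafranceschi, L. Lami, G. Adesso, and T. Tufarelli (2020); {\it
Refined diamond norm bounds on the emergence of objectivity of observables},
arXiv:2003.08153.
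\item F.G. Jeronimo, P. Wu, and H. Xu (2026); {\it Optimal Quantum de Finetti
Theorems via Argmax Rounding}, arXiv:2608.02590, Theorem 1.4.
\item P.D. Lax and L. Nirenberg (1966); Comm. Pure Appl. Math. {\bf 19}, 473.
\item M.-D. Choi (1975); Linear Algebra Appl. {\bf 10}, 285.
\item M. Sion (1958); Pacific J. Math. {\bf 8}, 171.
\item T. Eggeling and R.F. Werner (2002); Phys. Rev. Lett. {\bf 89}, 097905.
\item P.D. Johnson and L. Viola (2013); Phys. Rev. A {\bf 88}, 032323.
\item A. Okounkov and A. Vershik (1996); Selecta Math. {\bf 2}, 581.
\item M. Christandl, R. K\"onig, G. Mitchison, and R. Renner (2007); Commun.
Math. Phys. {\bf 273}, 473.
\item M. Navascu\'es, M. Owari, and M.B. Plenio (2009); Phys. Rev. A {\bf 80},
052306.
\item J.A. Zeiss and M. Berta (2026); {\it The Power of PPT in Quantum de
Finetti Theorems}, arXiv:2612.25029.
\end{enumerate}

\end{document}
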